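\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Pn}{\mathcal P_n}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\Leb}{\mathsf{Leb}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title[Large deviations for $k$-nearest neighbor balls: a short proof]
{A short proof of the large deviation principle for the volume of $k$-nearest neighbor balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60F10. Secondary 60D05, 60G55}
\keywords{Large deviation principle, $k$-nearest neighbor ball, Laplace functional, Mecke formula, $\M_0$-convergence}

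\begin{abstract}
This paper gives a short proof of the large deviation principle of Hirsch, Kang, and Owada for the point process of large $k$-nearest neighbor balls of a Poisson process on the flat torus, under their original hypotheses. We find the limit of the logarithmic Laplace functional by differentiating in a tilting parameter and applying the Mecke formula, and we conclude by the G\"artner--Ellis theorem. The argument needs no partition into blocks, Poisson approximation theorem, coupling, or exponential equivalence. The same limit also yields their second main theorem, on $\M_0$-convergence.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to derive the large deviations of the volumes of $k$-nearest neighbor balls from one elementary computation. Fix integers $d,k\ge1$, and give $[0,1]^d$ the toroidal metric $\dist(x,y)=\min_{z\in\mathbb Z^d}\|x-y+z\|$. Write $B_r(x)$ for the \emph{open} ball of radius $r$ around $x$, and $\theta_d$ for the volume of the Euclidean unit ball. For a finite configuration $\omega$, identified with its counting measure, the \emph{$k$-nearest neighbor distance} of $x$ is
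$$
R_k(x,\omega):=\inf\big\{r>0:\omega\big(B_r(x)\setminus\{x\}\big)\ge k\big\},\qquad \inf\emptyset:=\infty.
$$
Let $\Pn$ be a Poisson process of intensity $n$ on $[0,1]^d$, and let $a_n\to\infty$. The object of study is the point process
\begin{equation}\label{e:def.L}
L_{k,n}:=\sum_{X\in\Pn}\delta_{(X,\;n\theta_dR_k(X,\Pn)^d-a_n)},
\end{equation}
which is taken to be the null measure $\emptyset$ if $|\Pn|\le k$. We call the second coordinate of an atom its \emph{height}. The expected number of atoms above a fixed height is of order
$$
b_n:=na_n^{k-1}e^{-a_n}.
$$

For $a_n=\log n+(k-1)\log\log n+c$ one has $b_n\to e^{-c}$, and Poisson limit theorems for this centering can be found in \cite{Pen,CHO,BSY}. Large deviations for $k$-nearest neighbor graphs in the thermodynamic regime go back to Schreiber and Yukich \cite{SY}. Hirsch, Kang, and Owada \cite{HKO} studied \eqref{e:def.L} on both sides of the Poisson centering, namely when
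\begin{equation}\label{e:slow}
a_n\to\infty,\qquad a_n-\log n-(k-1)\log\log n\to-\infty,
\end{equation}
and when
\begin{equation}\label{e:fast}
a_n=o(n),\qquad a_n-\log n-(k-1)\log\log n\to\infty.
\end{equation}
Since $a^{k-1}e^{-a}$ decreases for $a\ge k-1$, comparison with the Poisson centering shows that $b_n\to\infty$ under \eqref{e:slow} and $b_n\to0$ under \eqref{e:fast}. In the first case they proved a large deviation principle (LDP) for $L_{k,n}/b_n$. In the second they proved that $b_n^{-1}\P(L_{k,n}\in\cdot)$ converges in the $\M_0$-topology.

Their proof of the LDP, which builds on \cite{HO23}, cuts the torus into $b_n$ blocks and removes a boundary layer from each. The Poisson approximation theorem of \cite{BSY} is applied in every block, followed by a maximal coupling and a uniform integrability estimate. Four exponential equivalences then transfer Sanov's theorem to $L_{k,n}$. The same scheme is used for hyperbolic space in \cite{HOOT}. In their recent work on component counts, Hirsch and Owada \cite{HO26} apply the G\"artner--Ellis theorem to the blocked count, while retaining the blocks, the Poisson approximation, the uniform integrability, and an exponential equivalence.

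Here we work with $L_{k,n}$ on the whole torus and show directly that
\begin{equation}\label{e:intro}
\frac1{b_n}\log\E\big[e^{L_{k,n}(f)}\big]\to\frac1{(k-1)!}\int\big(e^{f(x,u)}-1\big)e^{-u}\dif x\dif u
\end{equation}
for bounded $f$ vanishing below some height. By the Mecke formula, the derivative of $\log\E[e^{tL_{k,n}(f)}]$ in $t$ describes the effect of inserting one point under an exponentially tilted law. Only boundedly many large balls fit near that point, so the tilt changes the probability of a local event by at most a constant factor. Thus a second large ball nearby, which is unlikely under $\P$, is still unlikely after tilting. This is all that \eqref{e:intro} requires, and both theorems of \cite{HKO} follow from it.

Several ingredients come from earlier work. Differentiating a Laplace transform, and separating the summands near a given one from those independent of it, is the method of Janson's inequality \cite{Jan90}; see also \cite{Jan98}. The two error terms in Proposition \ref{p:geometry} are the familiar ones of the Chen--Stein method \cite{AGG}. The packing bound, the computation of the mean, and a version of the two-point estimate all appear in \cite{HKO}, and we prove what we need of them below. The contribution of this paper is Proposition \ref{p:tilt}, which passes from these facts straight to the Laplace functional. Apart from standard measure theory, we quote only the Mecke formula and the G\"artner--Ellis theorem. The extensions to binomial input, which \cite{HKO} obtains by a separate de-Poissonization, are not revisited.

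Section \ref{sec:LDP} states the LDP, and Section \ref{sec:M0} states the $\M_0$-convergence. Section \ref{sec:proofs} contains the proofs.

\section{Large deviation principle}\label{sec:LDP}

Fix $s_0\in\R$, and restrict $L_{k,n}$ to $E_0:=[0,1]^d\times[s_0,\infty)$. Let $M_+(E_0)$ be the space of finite Borel measures on $E_0$ with the weak topology, and write $\rho(f):=\int f\dif\rho$. The reference measure on $E_0$ is
$$
\mu_k(\mathrm dx,\mathrm du):=\frac{e^{-u}}{(k-1)!}\dif x\dif u,\qquad\text{of total mass }\ \alpha_k:=\frac{e^{-s_0}}{(k-1)!}.
$$
It is denoted by $\Leb\otimes\tau_k$ in \cite{HKO}. The rate function has two forms. One is the relative entropy
$$
H(\rho\,|\,\mu_k):=\int(h\log h-h+1)\dif\mu_k\qquad\text{if }\dif\rho=h\dif\mu_k,
$$
with $H(\rho\,|\,\mu_k):=\infty$ if $\rho\not\ll\mu_k$. The other is the Legendre transform
$$
\Lambda_k^*(\rho):=\sup_{f\in C_b(E_0)}\big\{\rho(f)-\Lambda_k(f)\big\},\qquad\text{where }\ \Lambda_k(f):=\mu_k(e^f-1).
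$$

\begin{theorem}[{\cite[Theorem 2.1]{HKO}}]\label{t:LDP}
Under \eqref{e:slow}, the sequence $(L_{k,n}/b_n)_{n\ge1}$ satisfies an LDP on $M_+(E_0)$ with speed $b_n$ and good rate function $H(\cdot\,|\,\mu_k)=\Lambda_k^*$. That is, the level sets of $\Lambda_k^*$ are compact, and for every Borel set $A\subset M_+(E_0)$,
$$
-\inf_{A^\circ}\Lambda_k^*\le\liminf_{n\to\infty}\frac1{b_n}\log\P\Big(\frac{L_{k,n}}{b_n}\in A\Big)\le\limsup_{n\to\infty}\frac1{b_n}\log\P\Big(\frac{L_{k,n}}{b_n}\in A\Big)\le-\inf_{\bar A}\Lambda_k^*.
$$
\end{theorem}

The proof is given in Section \ref{sec:proof.LDP}.

\section{Large deviation under $\M_0$-topology}\label{sec:M0}

Now regard $L_{k,n}$ as an element of the space $M_p(E)$ of Radon point measures on $E:=[0,1]^d\times(-\infty,\infty]$, with the vague topology. Let $\mathcal C_0$ consist of the bounded continuous functions on $M_p(E)$ that vanish on some neighborhood of $\emptyset$. Convergence of measures on $M_p(E)$ \emph{in $\M_0$} means convergence of the integrals of all functions in $\mathcal C_0$; see \cite{HL}.

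\begin{theorem}[{\cite[Theorem 3.1]{HKO}}]\label{t:M0}
Under \eqref{e:fast}, as $n\to\infty$,
$$
b_n^{-1}\P(L_{k,n}\in\cdot)\to\xi_k(\cdot):=\frac1{(k-1)!}\int_E\one\{\delta_{(x,u)}\in\cdot\}\,e^{-u}\dif x\dif u\qquad\text{in }\M_0.
$$
\end{theorem}

The proof is given in Section \ref{sec:proof.M0}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{t:LDP}}\label{sec:proof.LDP}

In the three propositions below we assume only that $a_n\to\infty$ and $a_n=o(n)$, which holds under either \eqref{e:slow} or \eqref{e:fast}. Let
$$
q(v):=\sum_{j=0}^{k-1}e^{-v}\frac{v^j}{j!}=\int_v^\infty\frac{w^{k-1}e^{-w}}{(k-1)!}\dif w
$$
be the probability that a Poisson variable of mean $v$ is less than $k$. Suppressing the dependence on $n$, set
$$
m:=a_n+s_0,\qquad r:=\Big(\frac m{n\theta_d}\Big)^{1/d},\qquad p:=q(m).
$$
Then $np/b_n\to\alpha_k$. We take $n$ so large that $m\ge1$ and $r<1/28$, so that balls of radius $7r$ are isometric to Euclidean balls.

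Call $x$ \emph{remote} in $\omega$ if $R_k(x,\omega)\ge r$, or equivalently if $\omega(B_r(x)\setminus\{x\})<k$. A fixed $x$ is remote in $\Pn$ with probability $p$, and the atoms of $L_{k,n}$ in $E_0$ come from the remote points of $\Pn$. The Mecke formula \cite[Theorem 4.1]{LP} states that
$$
\E\Big[\sum_{X\in\Pn}h(X,\Pn)\Big]=n\int_{[0,1]^d}\E\big[h(x,\Pn+\delta_x)\big]\dif x
$$
for measurable $h\ge0$, and hence also for integrable $h$. The letter $C$ and the symbol $O(\cdot)$ involve constants that depend only on $d$, $k$, and the bound $M$ in Proposition \ref{p:tilt}.

We begin with the geometry. For $x\in[0,1]^d$, define the events
\begin{align*}
A_x&:=\big\{\text{some }y\in\Pn\cap B_{4r}(x)\text{ is remote in }\Pn\big\},\\
A_x'&:=\big\{x\text{ and some }y\in\Pn\cap B_{4r}(x)\text{ are both remote in }\Pn+\delta_x\big\}.
\end{align*}
Both are determined by the restriction of $\Pn$ to $B_{5r}(x)$.

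\begin{proposition}\label{p:geometry}
$(i)$ In any configuration, at most $C$ of the points lying in a ball of radius $7r$ are remote.

\noindent$(ii)$ For every $x$, we have $\P(A_x)\le4^dmp$ and $\P(A_x')\le Cp/m$.
\end{proposition}

\begin{proof}
$(i)$ Cover the ball by $C$ sets of diameter less than $r$. If one of these sets contains more than $k$ points of the configuration, none of them is remote. So each set contains at most $k$ remote points.

$(ii)$ The Mecke formula gives $\P(A_x)\le n\,\Leb(B_{4r}(x))\,p=4^dmp$, and also
\begin{equation}\label{e:pair}
\P(A_x')\le n\int_{B_{4r}(x)}\P\big(x\text{ and }y\text{ are remote in }\Pn+\delta_x+\delta_y\big)\dif y.
\end{equation}
Fix $y$ with $0<\ell:=\dist(x,y)<4r$, and put $v:=n\theta_d\ell^d$. The event that $x$ is remote in $\Pn+\delta_x+\delta_y$ is determined by $\Pn(B_r(x))$. If $v\ge m$, its probability is $p$. If $v<m$, then $y\in B_r(x)$, and its probability is
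$$
\P\big(\Pn(B_r(x))\le k-2\big)=\frac1m\sum_{j=1}^{k-1}j\,e^{-m}\frac{m^j}{j!}\le\frac{kp}m.
$$
In both cases it is at most $(k+v)p/m$.

Next, let $D$ be the ball of radius $\ell/4$ whose center lies on the ray from $x$ through $y$, at distance $r-\ell/4$ beyond $y$. Then $D\subset B_r(y)\setminus B_r(x)$. If $y$ is remote, then $\Pn(D)<k$. This event has probability $q(4^{-d}v)$ and is independent of $\Pn(B_r(x))$. Changing variables from $y$ to $v$ in \eqref{e:pair}, we obtain
$$
\P(A_x')\le\frac pm\int_0^\infty(k+v)\,q(4^{-d}v)\dif v,
$$
and the integral is a finite constant.
\end{proof}

The next proposition is the main step. It says that a sum of local scores over the remote points has, to first order, the Laplace transform of a Poisson sum.

\begin{proposition}\label{p:tilt}
Let $\phi(x,\omega)$ be measurable with $|\phi|\le M$. Suppose that it vanishes unless $x$ is remote in $\omega$, and that it depends on $\omega$ only through the points in $B_{2r}(x)\setminus\{x\}$. Then $F(\omega):=\sum_{y\in\omega}\phi(y,\omega)$ satisfies
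$$
\log\E\big[e^{F(\Pn)}\big]=n\int_{[0,1]^d}\E\big[e^{\phi(x,\Pn)}-1\big]\dif x+O(np/m).
$$
\end{proposition}

\begin{proof}
Write $\phi_x:=\phi(x,\Pn)$ and $Z(t):=\E[e^{tF(\Pn)}]$ for $0\le t\le1$. Since $|F(\Pn)|\le M|\Pn|$, we may differentiate under the expectation, and the Mecke formula gives
\begin{equation}\label{e:derivative}
Z'(t)=n\int_{[0,1]^d}\E\big[\phi_x\,e^{tF(\Pn+\delta_x)}\big]\dif x.
\end{equation}
Fix $x$, and for $j\in\{4,7\}$ let
$$
F_j:=\sum_{y\in\Pn\setminus B_{jr}(x)}\phi(y,\Pn).
$$
This sum depends only on the points outside $B_{(j-2)r}(x)$. Hence $F_4$ is independent of $\phi_x$, while $F_7$ is independent of $A_x$ and of $A_x'$. Moreover, neither sum changes when $x$ is added to $\Pn$.

By Proposition \ref{p:geometry}$(i)$, each of the four variables
$$
F(\Pn),\qquad F(\Pn+\delta_x),\qquad F_4,\qquad\phi_x+F_4
$$
differs from $F_7$ by at most $C$. So if $G$ is any of them and $A\in\{A_x,A_x'\}$, then
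\begin{equation}\label{e:tilted}
\E\big[e^{tG}\one_A\big]\le C\,\E\big[e^{tF_7}\one_A\big]=C\,\P(A)\,\E\big[e^{tF_7}\big]\le C\,\P(A)\,Z(t).
\end{equation}

Outside $A_x'$, either $\phi_x=0$ or $F(\Pn+\delta_x)=\phi_x+F_4$. Outside $A_x$, we have $F_4=F(\Pn)$. Therefore \eqref{e:tilted} and the independence of $\phi_x$ and $F_4$ give
\begin{align*}
\E\big[\phi_x\,e^{tF(\Pn+\delta_x)}\big]&=\E\big[\phi_xe^{t\phi_x}\big]\,\E\big[e^{tF_4}\big]+O\big(\P(A_x')\big)Z(t),\\
\E\big[e^{tF_4}\big]&=Z(t)+O\big(\P(A_x)\big)Z(t).
\end{align*}
Also $\E[\phi_xe^{t\phi_x}]=O(p)$, because $\P(\phi_x\ne0)\le p$. Inserting these estimates into \eqref{e:derivative} and using Proposition \ref{p:geometry}$(ii)$, we find that, uniformly in $t$,
$$
\frac{Z'(t)}{Z(t)}=n\int_{[0,1]^d}\E\big[\phi_xe^{t\phi_x}\big]\dif x+O\Big(\frac{np}m+nmp^2\Big).
$$
Since $m^2p=m^2q(m)$ is bounded, the error is $O(np/m)$. Integration over $t\in[0,1]$ completes the proof.
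\end{proof}

We can now prove \eqref{e:intro}.

\begin{proposition}\label{p:Laplace}
For every bounded measurable $f:E_0\to\R$,
$$
\frac1{b_n}\log\E\big[e^{L_{k,n}(f)}\big]\to\Lambda_k(f),\qquad n\to\infty.
$$
\end{proposition}

\begin{proof}
Let $M:=\sup|f|$. The radius $R_k=2r$ corresponds to the height $u_n:=2^dm-a_n$, which tends to infinity. Define
$$
f_n^\pm(x,u):=\begin{cases}0&\text{if }u<s_0,\\ f(x,u)&\text{if }s_0\le u<u_n,\\ \pm M&\text{if }u_n\le u\le\infty,\end{cases}
$$
and $\phi^\pm(x,\omega):=f_n^\pm\big(x,n\theta_dR_k(x,\omega)^d-a_n\big)$. These scores satisfy the hypotheses of Proposition \ref{p:tilt}, and their sums $F^\pm$ obey
\begin{equation}\label{e:sandwich}
F^-(\Pn)\le L_{k,n}(f)\le F^+(\Pn).
\end{equation}
This includes the case $|\Pn|\le k$, in which every point has $R_k=\infty$ and $L_{k,n}=\emptyset$.

For $v\le2^dm$ we have $\P\big(n\theta_dR_k(x,\Pn)^d\ge v\big)=q(v)$, and $f_n^\pm$ is constant at the heights corresponding to $v\ge2^dm$. So we may compute with the density $v^{k-1}e^{-v}/(k-1)!$ on the whole half-line. Substituting $v=a_n+u$ and using dominated convergence,
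$$
\frac n{b_n}\int_{[0,1]^d}\E\big[e^{\phi^\pm(x,\Pn)}-1\big]\dif x=\int_{E_0}\big(e^{f_n^\pm}-1\big)\Big(1+\frac u{a_n}\Big)^{k-1}\dif\mu_k\to\Lambda_k(f).
$$
As $np/m=o(b_n)$, the claim follows from Proposition \ref{p:tilt} and \eqref{e:sandwich}.
\end{proof}

What remains is standard. We use the G\"artner--Ellis theorem in the following form \cite[Corollary 4.6.14]{DZ}. Let $b_n\to\infty$, and let $(Y_n)$ be random elements of a locally convex Hausdorff space $\mathcal X$ whose laws are exponentially tight at speed $b_n$. Suppose that $\Lambda(f):=\lim_nb_n^{-1}\log\E[e^{b_n\langle f,Y_n\rangle}]$ exists and is finite for all $f$ in the dual $\mathcal X^*$, and that $\Lambda$ is G\^ateaux differentiable. Then $(Y_n)$ satisfies an LDP with speed $b_n$ and good rate function $y\mapsto\sup_{f\in\mathcal X^*}\{\langle f,y\rangle-\Lambda(f)\}$.

\begin{proof}[Proof of Theorem \ref{t:LDP}]
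Let $K:=[0,1]^d\times[s_0,\infty]$, a compact metrizable space, and extend $\mu_k$ and $L_{k,n}$ from $E_0$ to $K$ by zero. Let $\mathcal X$ be the space of finite signed measures on $K$ with the weak$^*$ topology, so that $\mathcal X^*=C(K)$. By Proposition \ref{p:Laplace}, the limit $\Lambda$ for $Y_n=L_{k,n}/b_n$ is $\Lambda_k$. It is finite, and its derivative at $f$ in the direction $g$ is $\mu_k(ge^f)$. The sets $\{\rho\ge0:\rho(K)\le R\}$ are compact, and Markov's inequality gives
$$
\limsup_{n\to\infty}\frac1{b_n}\log\P\big(L_{k,n}(K)>Rb_n\big)\le-R+\Lambda_k(1).
$$
This is exponential tightness. Hence the LDP holds on $\mathcal X$ with the good rate function
$$
I(\rho):=\sup_{f\in C(K)}\big\{\rho(f)-\Lambda_k(f)\big\}.
$$

To identify $I$, we recall why, for $S\in\{K,E_0\}$ and $\rho\in M_+(S)$,
\begin{equation}\label{e:variational}
\sup_{f\in C_b(S)}\big\{\rho(f)-\mu_k(e^f-1)\big\}=H(\rho\,|\,\mu_k).
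\end{equation}
Every bounded Borel function is a $(\rho+\mu_k)$-a.e.\ limit of uniformly bounded continuous functions, so the supremum may be taken over bounded Borel $f$. If $\mu_k(A)=0<\rho(A)$, the choice $f=t\one_A$ with $t\to\infty$ shows that it is infinite. If $\dif\rho=h\dif\mu_k$, then $hf-e^f+1\le h\log h-h+1$ pointwise. When $f$ is $\log h$ truncated to $[-j,j]$, the left side is nonnegative and increases to the right side as $j\to\infty$. This proves \eqref{e:variational}.

With $S=E_0$, \eqref{e:variational} says that $\Lambda_k^*=H(\cdot\,|\,\mu_k)$. With $S=K$, it says that $I=H(\cdot\,|\,\mu_k)$ on $M_+(K)$; in particular, $I(\rho)=\infty$ if $\rho\ge0$ charges $K\setminus E_0$. If $\rho$ is not a positive measure, choose $f\le0$ in $C(K)$ with $\rho(f)>0$. Then $I(\rho)\ge\sup_{t>0}t\rho(f)=\infty$.

Thus $M_+(E_0)$ contains both $\{I<\infty\}$ and all values of $L_{k,n}/b_n$, so the LDP restricts to it. By the portmanteau theorem, the topology that $\mathcal X$ induces on $M_+(E_0)$ is the weak topology.
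\end{proof}

\subsection{Proof of Theorem \ref{t:M0}}\label{sec:proof.M0}

For $s\in\R$, let $L^s$ be the restriction of $L_{k,n}$ to heights at least $s$. Let $N_s$ be its total mass, and let $\mu^s$ be the measure $\mu_k$ with $s$ in place of $s_0$. Since now $b_n\to0$, Proposition \ref{p:Laplace} gives
\begin{equation}\label{e:linear}
b_n^{-1}\E\big[e^{L^s(f)}-1\big]\to\mu^s(e^f-1)
\end{equation}
for bounded measurable $f$. Taking $f\equiv\log3$ and $f\equiv\log2$ shows that $\E[(3^{N_s}-1)-2(2^{N_s}-1)]=o(b_n)$. The variable in this expectation is zero if $N_s\le1$ and at least $2$ otherwise, so
\begin{equation}\label{e:two}
\P(N_s\ge2)=o(b_n).
\end{equation}
Next, take $f=\log(1-h)$ with $0\le h\le1/2$. Then $1-e^{L^s(f)}$ lies in $[0,1]$ and equals $L^s(h)$ when $N_s\le1$. By \eqref{e:linear} and \eqref{e:two},
\begin{equation}\label{e:one}
b_n^{-1}\E\big[L^s(h)\one\{N_s=1\}\big]\to\mu^s(h).
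\end{equation}
By linearity, \eqref{e:one} holds for all bounded measurable $h$.

Fix $g\in\mathcal C_0$ and $\vep>0$, and put $h(z):=g(\delta_z)$. If $\eta_j\in M_p(E)$ has no atom of height at least $-j$, then $\eta_j\to\emptyset$ vaguely. This has two consequences. First, we can choose $s_0$ so that $g(\eta)=0$ whenever $\eta$ has no atom in $K=[0,1]^d\times[s_0,\infty]$. Second, there is $s<s_0$ such that
$$
|g(\delta_z+\eta)-g(\delta_z)|\le\vep
$$
for all $z\in K$ and all $\eta$ with no atom of height at least $s$. Indeed, otherwise there would be counterexamples $(z_j,\eta_j)$ with $\eta_j\to\emptyset$ and, by compactness, $z_j\to z\in K$. Both $\delta_{z_j}+\eta_j$ and $\delta_{z_j}$ would tend to $\delta_z$, contradicting the continuity of $g$.

Distinguishing the cases $N_s=0$, $N_s=1$, and $N_s\ge2$, we obtain
$$
\Big|\E\big[g(L_{k,n})\big]-\E\big[L^s(h)\one\{N_s=1\}\big]\Big|\le\vep\,\P(N_{s_0}=1)+\sup|g|\;\P(N_s\ge2).
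$$
As $h$ vanishes below the height $s_0$, we have $\mu^s(h)=\xi_k(g)$. Hence \eqref{e:two} and \eqref{e:one} give
$$
\limsup_{n\to\infty}\big|b_n^{-1}\E[g(L_{k,n})]-\xi_k(g)\big|\le\vep\alpha_k.
$$
Since $s_0$ does not depend on $\vep$, letting $\vep\to0$ finishes the proof. \qed

\end{document}
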